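\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Th}{Th}

\title[Elementarily indivisible structures with few automorphisms]{On elementarily indivisible structures with finitely many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relational structure is \emph{elementarily indivisible} if, however its points are split into two color classes, one class contains an elementary substructure isomorphic to the whole. Answering two questions of Hasson, Kojman and Onshuus, Meir showed that such a structure, even in a finite language, need be neither homogeneous nor symmetrically indivisible. We give a short proof by one direct construction: every finite group is the automorphism group of a countably infinite elementarily indivisible structure with a single ternary relation. The group of order two answers both questions at once, and the trivial group gives a rigid example.
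\end{abstract}

\maketitle

\section{Introduction}

A relational structure $\cM$ is \emph{indivisible} if every partition of its universe into two classes has a class containing a copy of $\cM$. The rational order and the random graph are the standard examples; see \cite[Appendix A]{Fr00} for the general theory. Building on the symmetrized Ramsey theorems of \cite{GK11}, Hasson, Kojman and Onshuus \cite{HKO11} considered two ways of asking more from the copy.

\begin{definition}
A structure $\cM$ is \emph{elementarily indivisible} if each $2$-coloring of its universe has a monochromatic copy $\cM'$ of $\cM$ with $\cM'\preceq\cM$. It is \emph{symmetrically indivisible} if each $2$-coloring has a monochromatic copy which is \emph{symmetrically embedded}, meaning that all of its automorphisms extend to automorphisms of $\cM$.
\end{definition}

They raised three questions about the first notion.

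\begin{question}\label{q:sym}
Must an elementarily indivisible structure be symmetrically indivisible?
\end{question}

\begin{question}\label{q:hom}
Must it be homogeneous?
\end{question}

\begin{question}\label{q:rigid}
Can it be rigid?
\end{question}

Meir \cite[Corollary 3.8, Theorems 3.11 and 4.4]{Mei16} answered Questions \ref{q:sym} and \ref{q:hom} in the negative, with examples in finite languages. His proof starts with a quantifier elimination theorem for generalized lexicographic products. It then builds two non-isomorphic elementarily indivisible structures, one an elementary extension of the other, and applies three successive products to them. He later answered Question \ref{q:rigid} in the positive using infinite lexicographic products \cite{Mei17}.

We obtain all three answers from one construction, which uses no products.

\begin{theorem}\label{main}
For every finite group $G$ there is a countably infinite elementarily indivisible structure $\cM$, in a language with one ternary relation symbol, such that $\aut(\cM)\cong G$. It has infinitely many orbits, and is neither transitive nor homogeneous. If $G$ is non-trivial, then $\cM$ is not symmetrically indivisible.
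\end{theorem}

The case $|G|=2$ contains all of the existence results of \cite{Mei16} just cited. The reason for aiming at this group is simple. If $\aut(\cM)=\{1,\sigma\}$, then a symmetrically embedded copy of $\cM$ contains a pair $x\neq\sigma(x)$, and we can give the two points of every such pair different colors. To make the automorphism group this small, we let each point rank all the points, generically, on a scale made of finitely many copies of $\bZ$. Automorphisms preserve the number of copies, but first-order formulas cannot detect it.

Several ingredients have precedents. Comparing the edge colors of a generic complete graph by a single relation is from \cite[Corollary 6.6]{HKO11}. Passing to non-standard orders of colors, and separating orbits by elementarily equivalent but non-isomorphic pieces, are from \cite[Section 3]{Mei16}. In \cite{Mei15}, vertices of a graph are marked in order to restrict automorphisms and so destroy symmetric indivisibility. Generic families of structures indexed by points appear in \cite{Ba02, CR16}. Our coloring argument is the classical one for the random graph (see \cite{Hen71}). The contribution here is to give each point a scale of its own and to reduce the questions to computing a finite automorphism group.

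Section \ref{sec:QE} constructs $\cM$ and shows that it is elementarily indivisible, and Section \ref{sec:aut} completes the proof of Theorem \ref{main}. Meir's theorem on products is of interest in its own right, so we add a short proof of it in Section \ref{sec:prod}. That section is not used in the proof of Theorem \ref{main}.

\subsection{Preliminaries}

Structures are non-empty and relation symbols have positive arity. A structure is \emph{transitive} if its automorphism group has one orbit on points. A countably infinite structure is \emph{homogeneous} if its finite partial elementary maps extend to automorphisms. A theory or structure \emph{admits quantifier elimination} (QE) if in it each formula $\phi(\bar x)$ is equivalent to a quantifier-free formula $\psi(\bar x)$, where $\top$ and $\bot$ are allowed. Every self-embedding of a structure with QE is elementary.

\begin{remark}\label{onetype}
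All points of an elementarily indivisible structure have the same type. Indeed, if $\phi(x)$ and $\neg\phi(x)$ are both realized, then both are realized in every elementary substructure, and we may color by the truth value of $\phi$.
\end{remark}

Let $D:=\omega\times\bZ$, ordered lexicographically. Put $D_n:=\{0,\dots,n\}\times\bZ$, and write $0$ for $(0,0)$. The following fact is classical.

\begin{lemma}\label{orders}
The linear orders $D_n$ are pairwise non-isomorphic elementary substructures of $D$.
\end{lemma}

\begin{proof}
The successor relation of $D_n$ has $n+1$ connected components, so the $D_n$ are non-isomorphic. Now add the definable functions $t\mapsto t\pm1$, under which $D_n$ is closed. Since $p\not\leq q$ means $q+1\leq p$, every quantifier-free formula is a disjunction of conjunctions of weak inequalities. An inequality involving $t$ either has a constant truth value or can be rewritten as $p\leq t$ or $t\leq q$, with $t$ not occurring in $p,q$. Finally, $\exists t\,(\bigwedge_i p_i\leq t\wedge\bigwedge_j t\leq q_j)$ is equivalent to $\bigwedge_{i,j}p_i\leq q_j$. The same procedure thus eliminates quantifiers in $D_n$ and in $D$, so $D_n\preceq D$.
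\end{proof}

\section{Elimination of quantifiers}\label{sec:QE}

\subsection{The construction}

Fix a finite group $G$ and let $M:=\omega\times G$. The \emph{level} of $x=(n,g)$ is $\ell(x):=n$, and we abbreviate $D_{\ell(x)}$ to $D_x$. The group $G$ acts on $M$ by $h(n,g):=(n,hg)$. Its orbits are the levels.

\begin{definition}
A \emph{requirement} is a triple $(A,u,v)$, where $A\subseteq M$ is finite, $u,v:A\to D$, and $u(a)\in D_a$ for all $a\in A$. Given $\chi:M^2\to D$, a \emph{witness} for this requirement is a point $y\in M\setminus A$ such that
\[ \chi(a,y)=u(a)\quad\text{and}\quad \chi(y,a)=v(a)\qquad\text{for all } a\in A. \]
\end{definition}

\begin{lemma}\label{chi}
There is a function $\chi:M^2\to D$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\chi(x,y)\in D_x$ and $\chi(x,x)=0$ for all $x,y\in M$;
\item $\chi(gx,gy)=\chi(x,y)$ for all $x,y\in M$ and $g\in G$;
\item every requirement has infinitely many witnesses.
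\end{enumerate}
\end{lemma}

\begin{proof}
List the countably many requirements as $(A_n,u_n,v_n)_{n\in\omega}$, each of them infinitely often. Call $n$ \emph{ready} if all points of $A_n$ have level less than $n$ and $v_n[A_n]\subseteq D_n$. For ready $n$, $a\in A_n$ and $g\in G$, set
\[ \chi\big(ga,(n,g)\big):=u_n(a),\qquad \chi\big((n,g),ga\big):=v_n(a). \]
No pair is treated twice, since its point of higher level determines $n$ and $g$, and the other point then determines $a$. Give all remaining pairs the value $0$. Then (a) and (b) hold. Each requirement is listed at infinitely many ready $n$, and for each of these $(n,1)$ is a witness.
\end{proof}

\begin{definition}
Fix such a $\chi$. Let $\cM:=\langle M,R\rangle$, where
\[ R(x,y,z)\iff\chi(x,y)\leq\chi(x,z). \]
Let $\cM^+$ be the structure on $M$ which has, for each $\{\leq\}$-formula $\theta(t_1,\dots,t_k)$, the relation
\[ R_\theta(x;y_1,\dots,y_k)\iff D\models\theta\big(\chi(x,y_1),\dots,\chi(x,y_k)\big). \]
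We call $x$ the \emph{center} of this atomic formula. Since $R=R_{t_1\leq t_2}$, the structure $\cM^+$ is an expansion of $\cM$.
\end{definition}

\subsection{The elimination}

\begin{lemma}\label{QE}
$\cM^+$ admits QE.
\end{lemma}

\begin{proof}
It suffices to eliminate $\exists y$ from a conjunction of literals in $\bar x=(x_1,\dots,x_n)$ and $y$. Split into cases according to which variables are equal, and substitute equals for equals. If $y=x_i$ the quantifier disappears, so we may assume that the conjunction declares all the variables distinct. Literals with a common center can be merged into a single $R_\theta$, with dummy variables as needed. Writing $\delta$ for ``pairwise distinct'', we are left with
\begin{equation}\label{before}
\exists y\,\Big(\delta(\bar x,y)\wedge R_\theta(y;\bar x,y)\wedge\bigwedge_{i=1}^n R_{\theta_i}(x_i;\bar x,y)\Big).
\end{equation}
As $\chi(y,y)=0$, this is always false unless $D\models\theta(\bar d,0)$ for some $\bar d\in D^n$. Suppose there is such a $\bar d$. We claim that \eqref{before} is equivalent to
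\begin{equation}\label{after}
\delta(\bar x)\wedge\bigwedge_{i=1}^n R_{\exists t\,\theta_i(t_1,\dots,t_n,t)}(x_i;\bar x).
\end{equation}
Clearly \eqref{before} implies \eqref{after}. Conversely, let $\bar a$ satisfy \eqref{after}. For each $i$, the values $\chi(a_i,a_j)$ lie in $D_{a_i}\preceq D$, so there is $u(a_i)\in D_{a_i}$ with
\[ D\models\theta_i\big(\chi(a_i,a_1),\dots,\chi(a_i,a_n),u(a_i)\big). \]
Put $v(a_i):=d_i$. Any witness for $(\{a_1,\dots,a_n\},u,v)$ serves as $y$ in \eqref{before}.
\end{proof}

\subsection{Application to elementary indivisibility}

\begin{proposition}\label{EI}
$\cM$ is elementarily indivisible.
\end{proposition}

\begin{proof}
Partition $M$ into $X_0$ and $X_1$. One of the two classes, call it $X$, contains infinitely many witnesses for every requirement $(A,u,v)$ with $A\subseteq X$. Otherwise, for $i=0,1$, pick a requirement $(A_i,u_i,v_i)$ with $A_i\subseteq X_i$ and only finitely many witnesses in $X_i$. Since $A_0$ and $A_1$ are disjoint, $(A_0\cup A_1,u_0\cup u_1,v_0\cup v_1)$ is a requirement. It has only finitely many witnesses, contrary to Lemma \ref{chi}(c).

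Enumerate $M$ without repetitions as $x_0,x_1,\dots$. We choose distinct $y_0,y_1,\dots\in X$ such that
\[ \ell(y_k)\geq\ell(x_k)\quad\text{and}\quad\chi(y_j,y_k)=\chi(x_j,x_k)\qquad\text{for all } j,k. \]
Given $A:=\{y_j : j<k\}$, put $u(y_j):=\chi(x_j,x_k)$ and $v(y_j):=\chi(x_k,x_j)$. This is a requirement, because $u(y_j)\in D_{x_j}\subseteq D_{y_j}$. It has infinitely many witnesses in $X$ and each level is finite, so we can take for $y_k$ a witness in $X$ of level at least $\ell(x_k)$.

The map $x_k\mapsto y_k$ is injective and preserves $\chi$, so it is a self-embedding of $\cM^+$. By Lemma \ref{QE} it is elementary. Its image is therefore an elementary copy of $\cM$ inside $X$.
\end{proof}

\section{The failure of transitivity and of symmetric indivisibility}\label{sec:aut}

\begin{proposition}\label{aut}
The automorphisms of $\cM$ are exactly the maps $x\mapsto gx$ for $g\in G$.
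\end{proposition}

\begin{proof}
These maps are automorphisms by Lemma \ref{chi}(b). Conversely, let $f\in\aut(\cM)$, and write $y\leq_x z$ for $R(x,y,z)$. By Lemma \ref{chi}(a) and (c), $\chi(x,\cdot)$ maps $M$ onto $D_x$. So $D_x$ is isomorphic to the linear order obtained from the quasi-order $\leq_x$ by identifying equivalent points. Hence $D_x\cong D_{f(x)}$, and $f$ preserves levels by Lemma \ref{orders}.

Fix $n$, and let $A$ be the finite set of points of level at most $n$. By Lemma \ref{chi}(c) there is $y$ such that $\chi(y,\cdot)$ is injective on $A$. As $f$ preserves levels, $f(y)=gy$ for some $g\in G$. Then $g^{-1}f$ fixes $y$ and permutes $A$, so it induces an automorphism of the finite linear order $\langle A,\leq_y\rangle$. Thus $f$ agrees with $g$ on $A$. In particular $f((0,1))=(0,g)$, so $g$ does not depend on $n$, and $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
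By Propositions \ref{EI} and \ref{aut}, $\cM$ is elementarily indivisible, $\aut(\cM)\cong G$, and the orbits are the infinitely many levels. So $\cM$ is not transitive. Points of different levels have the same type by Remark \ref{onetype}, so $\cM$ is not homogeneous.

Suppose $G$ is non-trivial. Color the points $(n,1)$ red and all others blue. Let $\cM'$ be a symmetrically embedded copy of $\cM$. Its $|G|$ automorphisms extend to $|G|$ distinct automorphisms of $\cM$, that is, to all the elements of $G$. So $\cM'$ is $G$-invariant. It therefore contains a whole level, and is not monochromatic.
\end{proof}

\section{Quantifier elimination in lexicographic products}\label{sec:prod}

In this section $\cM$ and $\cN_a$ ($a\in M$) are arbitrary structures in a relational language $\cL$. The \emph{generalized product} $\cM[\cN_a]^s_{a\in M}$ has universe $\bigcup_a\{a\}\times N_a$, and a new symbol $s$ for the relation of having the same first coordinate. A relation of $\cL$ is evaluated in $\cN_a$ on tuples inside $\{a\}\times N_a$. On all other tuples it is evaluated in $\cM$, at the first coordinates. We write $\cM[\cN]^s$ when all $\cN_a$ equal $\cN$, and $\cM[\cN]$ for its $\cL$-reduct. A theory is \emph{transitive} if it proves $\forall x\,\phi$ or $\forall x\,\neg\phi$ for each $\phi(x)$.

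We use the standard consequence of compactness that a theory admits QE if and only if every finite partial isomorphism between its models, the empty one included, is elementary (see \cite{Ma02} for background). The one-point extension below is close to the one used in \cite{Mei17} to show that products preserve homogeneity.

\begin{theorem}[{\cite[Theorem 2.7]{Mei16}}]\label{prodQE}
Let $T_1$ and $T_2$ be $\cL$-theories admitting QE, with $T_1$ transitive. Then some $\cL\cup\{s\}$-theory $T$ admitting QE holds in every product $\cM[\cN_a]^s_{a\in M}$ with $\cM\models T_1$ and all $\cN_a\models T_2$.
\end{theorem}

\begin{proof}
We may assume that $T_1$ is consistent. Let $T$ say the following of a structure $\cP$:
\begin{itemize}
\item $s$ is an equivalence relation, and each class is a model of $T_2$;
\item on tuples meeting more than one class, each $R\in\cL$ depends only on the classes of the entries;
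\item $\cP/s\models T_1$, where $R$ is induced from $\cP$ on non-constant tuples of classes, and holds on constant tuples iff $T_1\models\forall x\,R(x,\dots,x)$.
\end{itemize}
These conditions are first-order. The products satisfy them, since by transitivity of $T_1$ the quotient of $\cM[\cN_a]^s_{a\in M}$ is $\cM$. By these axioms, a partial map $f$ between models of $T$ is a partial isomorphism iff it induces a partial isomorphism $f/s$ of the quotients and its restriction to each class is a partial isomorphism.

Let $f$ be a finite partial isomorphism between $\cP,\cQ\models T$. Passing to elementary extensions, we may assume that $\cP$ and $\cQ$ are $\omega$-saturated. Then so are their quotients and classes, being interpretable over finitely many parameters. Let $c\in\cP$ have class $C$. By QE for $T_1$, the map $f/s$ is elementary, so it extends to a partial isomorphism sending $C$ to some class $C'$. By QE for $T_2$, the possibly empty map $f\upharpoonright C$ is elementary from $C$ to $C'$, so it extends to a partial isomorphism sending $c$ to some $c'\in C'$. By the previous paragraph, $f\cup\{(c,c')\}$ is a partial isomorphism. By symmetry, the finite partial isomorphisms from $\cP$ to $\cQ$ form a back-and-forth system, so $f$ is elementary.
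\end{proof}

\begin{remark}
The statement in \cite{Mei16} does not assume that $T_1$ and $T_2$ are complete, but for consistent theories this follows from QE for sentences. The theorem needs that case of QE. For example, let $T_2$ say that the universe is infinite and that a unary predicate $U$ holds everywhere or nowhere. It eliminates quantifiers from formulas with a free variable, yet $U(x)\wedge\exists y\,\neg U(y)$ has no quantifier-free equivalent common to all the products.
\end{remark}

\begin{corollary}[{\cite[Theorem 2.22]{Mei16}}]
Elementary indivisibility of $\cM$ and $\cN$ passes to $\cM[\cN]^s$ and $\cM[\cN]$.
\end{corollary}

\begin{proof}
We argue as in \cite{HKO11, Mei16}. Add a relation symbol for each formula with free variables. The expansions of $\cM$ and $\cN$ are indivisible and admit QE, and $\Th(\cM)$ is transitive by Remark \ref{onetype}. So their product admits QE by Theorem \ref{prodQE}. Given a $2$-coloring of the product, pick a monochromatic copy of $\cN$ in each class, and color $a\in M$ by the color of the copy above it. The chosen copies above a monochromatic copy of $\cM$ form a monochromatic copy of the product, which is elementary by QE. Now forget the added symbols.
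\end{proof}

\begin{thebibliography}{HKO11}

\bibitem[Bau02]{Ba02}
A. Baudisch, \emph{Generic variations of models of $T$}, J. Symbolic Logic \textbf{67} (2002), 1025--1038.

\bibitem[CR16]{CR16}
A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), 1650009.

\bibitem[Fra00]{Fr00}
R. Fra\"iss\'e, \emph{Theory of relations}, revised edition, with an appendix by N. Sauer, North-Holland, 2000.

\bibitem[GK11]{GK11}
S. Geschke and M. Kojman, \emph{Symmetrized induced Ramsey theory}, Graphs Combin. \textbf{27} (2011), 851--864.

\bibitem[Hen71]{Hen71}
C. W. Henson, \emph{A family of countable homogeneous graphs}, Pacific J. Math. \textbf{38} (1971), 69--83.

\bibitem[HKO11]{HKO11}
A. Hasson, M. Kojman and A. Onshuus, \emph{On symmetric indivisibility of countable structures}, Model theoretic methods in finite combinatorics, Contemp. Math. \textbf{558}, Amer. Math. Soc., 2011, 417--452.

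\bibitem[Mar02]{Ma02}
D. Marker, \emph{Model theory: an introduction}, Graduate Texts in Mathematics \textbf{217}, Springer, 2002.

\bibitem[Mei15]{Mei15}
N. Meir, \emph{Many symmetrically indivisible structures}, Math. Log. Q. \textbf{61} (2015), 341--346.

\bibitem[Mei16]{Mei16}
N. Meir, \emph{On products of elementarily indivisible structures}, J. Symbolic Logic \textbf{81} (2016), 951--971; arXiv:1502.00897.

\bibitem[Mei17]{Mei17}
N. Meir, \emph{Infinite lexicographic products}, arXiv:1702.08766.

\end{thebibliography}

\end{document}
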